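\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{pr1}{Problem 1}
\newtheorem*{pr2}{Problem 2}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Multiparameter convolution and Riesz potential]
{Sparse bounds and the Muckenhoupt--Wheeden inequality for multiparameter convolution and Riesz potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the product Riesz potential, in any number of parameters, is dominated pointwise by a sum of averages over a sparse family of rectangles. A similar bound holds for every product of radially decreasing kernels. This gives the multiparameter Muckenhoupt--Wheeden inequality and, for $\mathcal A_\infty$ weights, two-sided norm estimates for the weighted convolution in Lorentz spaces. We also show that monotonicity of the kernel in each variable is not sufficient for the Muckenhoupt--Wheeden inequality.
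\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a nonnegative kernel on $\R^n$ and let $\mu,\nu$ be weights. We are concerned with the operators
$$
(K*f)(x)=\int_{\R^n}K(x-y)f(y)\,dy,\qquad A_Kf=\nu\,\big(K*(\mu f)\big).
$$
O'Neil's inequality \cite{ON} bounds the first of them in terms of the decreasing rearrangement of $K$. Nursultanov and Tikhonov \cite{NT} extended it to $A_K$. For $K(x)=|x|^{\gamma-n}$ they asked for upper and lower bounds of the norm of $A_K:L^{p,\tau_1}\to L^{q,\tau_2}$, and obtained the lower bound
\begin{equation}\label{NTF}
\sup_{B}\frac{\mu(B)\nu(B)}{|B|^{2+\frac1p-\frac1q-\frac\gamma n}},
\end{equation}
where $B$ runs over all balls. Their upper bound involves the rearrangements of the weights, and they showed that it matches (\ref{NTF}) for a class of radial weights.

Rearrangements lose the shape of the kernel. Write $\R^n=\R^{n_1}\times\dots\times\R^{n_m}$ and $x=(x_1,\dots,x_m)$. The product Riesz potential is
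\begin{equation}\label{riesz}
I_\gamma f=K_\gamma*f,\qquad K_\gamma(x)=\prod_{i=1}^m|x_i|^{\gamma_i-n_i},\qquad 0<\gamma_i<n_i .
\end{equation}
If $m\ge2$, all level sets of $K_\gamma$ have infinite measure, so estimates in terms of its rearrangement say nothing.

By a \emph{rectangle} we mean a product $R=Q_1\times\dots\times Q_m$ of axis-parallel cubes $Q_i\subset\R^{n_i}$. We denote their side lengths by $\ell_i(R)$, and put $\ell(R)^\gamma=\prod_i\ell_i(R)^{\gamma_i}$ and $\av f_R=|R|^{-1}\int_Rf$. The strong fractional maximal function is
$$
M_\gamma f(x)=\sup_{R\ni x}\ell(R)^\gamma\av{|f|}_R .
$$
In one parameter, much of the weighted theory rests on the following result.

\begin{thma}[Muckenhoupt and Wheeden \cite{MW}]
Let $m=1$, $0<p<\infty$, and let $w$ be an $\mathcal A_\infty$ weight. Then, for $f\ge0$,
$$
\int_{\R^n}(I_\gamma f)^p\,w\asymp\int_{\R^n}(M_\gamma f)^p\,w .
$$
\end{thma}

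Theorem A contains Wolff's inequality \cite{HW}. Its versions for general radially decreasing kernels are due to Kerman and Sawyer \cite{KS} and to Jawerth, P\'erez and Welland \cite{JPW}.

\begin{pr1}
Decide whether Theorem A holds for $m\ge2$, for $I_\gamma$ and for other kernels which decrease in each variable.
\end{pr1}

Applying the one-parameter theory in each variable leads to an iterated maximal function, which is pointwise larger than $M_\gamma f$. The proofs of Theorem A use either a good-$\lambda$ inequality or domination of $I_\gamma f$ by a sum over a sparse family of cubes (see \cite{Pe,CM}, and \cite{HKST} for a recent application). Both rely on the disjointness of maximal dyadic cubes, whereas maximal dyadic rectangles may overlap arbitrarily. In fact, Barron, Conde-Alonso, Ou and Rey \cite{BCOR} proved that the strong maximal function admits no sparse bound with $L^1$ averages. The biparameter sparse bounds of Barron and Pipher \cite{BP} involve averages of square functions. We have not found a multiparameter form of Theorem A in the literature.

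We prove that this obstruction disappears for potentials of positive order. This allows us to treat the multiparameter form of the question from \cite{NT}.

\begin{pr2}
For such kernels, determine up to constants the norm of $A_K:L^{p,\tau_1}\to L^{q,\tau_2}$, where $1<p,q<\infty$ and $\tau_1\le\tau_2$.
\end{pr2}

In Lebesgue spaces and for $m=1$, see \cite{SW,Pe}. For product kernels and $p<q$, conditions on rectangles were obtained by Tanaka and Yabuta \cite{TY} and by Sawyer and Wang \cite{SWa}, under reverse doubling or bump assumptions. Biparameter $L^2$ embeddings in which one weight is a product were characterized in \cite{AMPVZ}.

We write $F\lesssim G$ if $F\le CG$ with a constant independent of the functions and rectangles involved, and $F\asymp G$ if this holds in both directions. The symbol $\chi_E$ stands for the indicator of $E$, $w(E)=\int_Ew$, and $3R$ is the concentric triple of $R$. The Lorentz space with respect to the measure $w\,dx$ is denoted by $L^{p,\tau}_w$, and $M=M_0$ is the strong maximal operator.

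The class $\mathcal A_p$, $1<p<\infty$, consists of the weights with $\sup_R\av w_R\av{w^{1-p'}}_R^{p-1}<\infty$, and $\mathcal A_\infty=\bigcup_p\mathcal A_p$. These classes increase with $p$, and $w\in\mathcal A_p$ if and only if $w^{1-p'}\in\mathcal A_{p'}$. We use two standard facts, which follow from the one-parameter theory applied in each variable (see \cite{FS} and \cite[Ch.~IV]{GR}). First, if $w\in\mathcal A_p$, then $M$ is bounded on $L^{p,\tau}_w$, $0<\tau\le\infty$. Second, if $w\in\mathcal A_\infty$, then for some $\eta>0$ and all rectangles
\begin{equation}\label{RH}
w(3R)\lesssim w(R),\qquad \av{w^{1+\eta}}_R^{1/(1+\eta)}\lesssim\exp\av{\log w}_R .
\end{equation}

\section{Main results}

We call a locally integrable kernel $K\ge0$ \emph{monotone} if it depends only on $|x_1|,\dots,|x_m|$ and is nonincreasing in each of them. For such a kernel put
$$
\Lambda(r_1,\dots,r_m)=\int_{\{|x_1|\le r_1,\dots,|x_m|\le r_m\}}K(x)\,dx,\qquad
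\Lambda(R)=\Lambda\big(\ell_1(R),\dots,\ell_m(R)\big),
$$
$$
M_Kf(x)=\sup_{R\ni x}\Lambda(R)\av{|f|}_R .
$$
A monotone kernel is \emph{admissible} if it satisfies at least one of the following conditions.
\begin{itemize}
\item[(P)] $K(x)=K_1(x_1)\cdots K_m(x_m)$ with radially nonincreasing factors.
\item[(G)] There are $c_0,\varepsilon>0$ such that, for all $r_i>0$ and $t_i\ge1$,
$$
\Lambda(r_1,t_2r_2,\dots,t_mr_m)\ge c_0\,(t_2\cdots t_m)^\varepsilon\,\Lambda(r_1,\dots,r_m).
$$
\end{itemize}
Condition (P) asks for no regularity of the factors, and (G) asks for no growth in the first variable. The kernel $K_\gamma$ satisfies both, and for it $\Lambda(R)$ is a constant multiple of $\ell(R)^\gamma$. Products of Bessel kernels satisfy (P). The flag kernels $|x_1|^{\alpha-n_1}(|x_1|+|x_2|)^{\beta-n_2}$, where $0<\alpha<n_1$ and $0<\beta<n_2$, satisfy (G).

Nonnegative numbers $s_R$, indexed by a countable family of rectangles, form a \emph{Carleson sequence} with constant $C$ if
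\begin{equation}\label{carl}
\sum_{R\subset\Omega}s_R|R|\le C|\Omega|\qquad\text{for every measurable }\Omega\subset\R^n .
\end{equation}
If $s_R\in\{0,1\}$, this is equivalent to the family $\{R:s_R=1\}$ being sparse, that is, to the existence of disjoint sets $E_R\subset R$ with $|E_R|\ge|R|/C$; see \cite{Ha}.

\begin{theorem}\label{T1}
Let $K$ be admissible and $0\le f\in L^1(\R^n)$. Then there is a Carleson sequence $(s_R)$ with constant $C$ such that
\begin{equation}\label{sparse}
(K*f)(x)\le C\sum_Rs_R\,\Lambda(R)\,\av f_R\,\chi_R(x),\qquad x\in\R^n .
\end{equation}
Under {\rm(P)}, $C$ depends only on $n$. Under {\rm(G)}, $C$ depends only on $n,c_0,\varepsilon$, and one can take $s_R\in\{0,1\}$.
\end{theorem}

As a consequence we obtain an affirmative answer to Problem 1 for admissible kernels.

\begin{theorem}\label{T2}
Let $K$ be admissible, $w\in\mathcal A_\infty$, $0<p<\infty$, and $0<\tau\le\infty$. Then, for $f\ge0$,
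\begin{equation}\label{mw}
\|K*f\|_{L^{p,\tau}_w}\lesssim\|M_Kf\|_{L^{p,\tau}_w}.
\end{equation}
If $p>1$ and $w\in\mathcal A_p$, the reverse inequality also holds. For the product Riesz potential,
$$
\|I_\gamma f\|_{L^{p,\tau}_w}\asymp\|M_\gamma f\|_{L^{p,\tau}_w}
$$
for all $m\ge1$, $w\in\mathcal A_\infty$, $0<p<\infty$, and $0<\tau\le\infty$.
\end{theorem}

\begin{corollary}\label{C1}
Let $w\in\mathcal A_\infty$ and $0<p,s<\infty$. Then, for $f\ge0$,
$$
\|I_\gamma f\|_{L^p_w}\asymp
\Big\|\Big(\sum_{R}\big(\ell(R)^\gamma\av f_R\big)^s\chi_R\Big)^{1/s}\Big\|_{L^p_w},
$$
where the sum is taken over all products of standard dyadic cubes.
\end{corollary}

For $s=p$ this is a multiparameter Wolff inequality, in which the weight need not be a product.

We turn to Problem 2. Put
$$
\Phi_R=\Lambda(R)\av\mu_R\av\nu_R,\qquad \Phi(x)=\sup_{R\ni x}\Phi_R .
$$

\begin{theorem}\label{T3}
Let $K$ be admissible, $1<p,q<\infty$, and $0<\tau_1\le\tau_2\le\infty$. Suppose that $\mu^{p'},\nu^q\in\mathcal A_\infty$.
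\\
{\rm(A)}. If $p\le q$, then
$$
\|A_K\|_{L^{p,\tau_1}\to L^{q,\tau_2}}\asymp\mathcal F:=\sup_R\frac{\Lambda(R)\,\mu(R)\,\nu(R)}{|R|^{2+\frac1p-\frac1q}} .
$$
{\rm(B)}. If $q<p$ and $\frac1r=\frac1q-\frac1p$, then
$$
\|A_K\|_{L^{p,\tau_1}\to L^{q,\tau_2}}\asymp\|\Phi\|_{L^{r,\infty}},\qquad
\|A_K\|_{L^p\to L^q}\asymp\|\Phi\|_{L^r}.
$$
The constants depend on the weights only through the constants in {\rm(\ref{RH})} for $\mu^{p'}$ and $\nu^q$.
\end{theorem}

\begin{remark}
For $m=1$ and the Riesz kernel, $\mathcal F$ is comparable to (\ref{NTF}). Part (A) includes the diagonal $p=q$, and the weights need not be radial or of product form. Theorem \ref{T3} does not solve Problem 2 for arbitrary weights.
\end{remark}

When $m=1$, every monotone kernel is admissible. For $m\ge2$, some assumption beyond monotonicity is necessary.

\begin{theorem}\label{T4}
Let $m=n=2$. There is a monotone kernel $K\in L^1(\R^2)$ such that
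$$
\sup_{0\le f\in L^2,\ f\ne0}\frac{\|K*f\|_{L^2}}{\|M_Kf\|_{L^2}}=\infty .
$$
\end{theorem}

\section{Lemmas}

A \emph{dyadic grid} in $\R^{n_i}$ is a nested sequence of partitions into cubes of side $2^k$, $k\in\Z$. Fix such a grid in each $\R^{n_i}$. A product of dyadic cubes with sides $2^{k_1},\dots,2^{k_m}$ is a \emph{dyadic rectangle of shape} $k\in\Z^m$. We denote by $E_kf(x)$ the average of $f$ over the dyadic rectangle of shape $k$ which contains $x$.

To treat (P) and (G) together, we allow the scales in the last $m-1$ variables to be relabelled. For $i=2,\dots,m$, let $Z_i\subset\Z$ and let $k_i:Z_i\to\Z$ be nondecreasing. For $j\in Z=Z_2\times\dots\times Z_m$ put $[j]=j_2+\dots+j_m$. A \emph{labelled rectangle} is a pair
$$
R=(I\times J,\,j),\qquad j\in Z,
$$
where $I\subset\R^{n_1}$ is a dyadic cube of any size, and $J=Q_2\times\dots\times Q_m$ is a product of dyadic cubes of sides $2^{k_i(j_i)}$. Measures, averages and set operations refer to the set $I\times J$. We write $R\le R'$ if $I\times J\subset I'\times J'$ and $j_i\le j_i'$ for all $i$. The choice $Z_i=\Z$, $k_i(j_i)=j_i$ will be called the \emph{standard labelling}; in this case labelled rectangles are just dyadic rectangles.

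Let $0<\delta<1$ and let $f\ge0$ be locally integrable. Put
$$
b(R)=2^{\delta[j]}\av f_R .
$$
We say that $R$ is \emph{principal of level} $l\in\Z$ if
$$
2^l<b(R)\le2^{l+1}\qquad\text{and}\qquad b(R')\le2^l\quad\text{for all }R'>R .
$$

The following lemma is the main step. Passing from an $L^2$ bound for the overlap to a covering estimate is a classical device (cf.\ \cite{CF}), and the small power of the side lengths plays a role similar to that in Journ\'e's lemma \cite{Jo}. Here no subfamily has to be selected: the estimate holds for all principal rectangles, of all levels at once.

\begin{lemma}\label{L1}
For every finite family $\mathcal S$ of principal labelled rectangles,
$$
\sum_{R\in\mathcal S}|R|\le C_m\,\delta^{1-m}\,\Big|\bigcup_{R\in\mathcal S}R\Big| .
$$
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality applied to $\sum_{\mathcal S}\chi_R$, it is enough to show that
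\begin{equation}\label{second}
\sum_{R,R'\in\mathcal S}|R\cap R'|\le C_m\,\delta^{1-m}\sum_{R\in\mathcal S}|R| .
\end{equation}
We use two consequences of the definition.
\begin{itemize}
\item[(a)] If $R$ is principal of level $l$ and $P\ge R$, then $b(P)\le2^{l+1}$.
\item[(b)] Distinct principal rectangles with the same label and level are disjoint. Indeed, if they meet, then their $J$-parts coincide and their $I$-parts are nested, so one of them is strictly greater than the other. This is impossible at the same level.
\end{itemize}

Let $\mathcal S(j,l)$ consist of the members of $\mathcal S$ with label $j$ and level $l$, and let $W(j,l)$ be the sum of their measures. Fix $(j,l)$ and $(j',l')$. Call $R\in\mathcal S(j,l)$ and $R'\in\mathcal S(j',l')$ a \emph{pair} if they intersect and $I\subset I'$. Put
$$
\Sigma=\Sigma(j,l;j',l')=\sum_{\text{pairs}}|R\cap R'| .
$$
The left-hand side of (\ref{second}) is at most twice the sum of all these quantities.

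Let $j^*\in Z$ be the coordinatewise maximum of $j$ and $j'$, and put
$$
h=l-l',\qquad \alpha=[j^*]-[j],\qquad\alpha'=[j^*]-[j'] .
$$
Then $\alpha+\alpha'=|j-j'|_1:=\sum_i|j_i-j_i'|$. Let $v,v',v^*$ be the measures of the $J$-parts with labels $j,j',j^*$. For $R'\in\mathcal S(j',l')$, let $P(R')=(I'\times J^*,j^*)$ be the labelled rectangle with $J^*\supset J'$. Since the maps $k_i$ are nondecreasing, every pair satisfies
\begin{equation}\label{join}
P(R')\ge R,\qquad P(R')\ge R',\qquad |R\cap R'|=|I|\frac{vv'}{v^*}=\frac{v'}{v^*}|R| .
\end{equation}
Also $\frac{v'}{v^*}|P(R')|=|R'|$. We estimate $\Sigma$ in two ways.

\emph{First estimate.} Fix $R'$ and write $P=P(R')$. The rectangles $R$ paired with $R'$ are disjoint subsets of $P$, and each of them satisfies $\int_Rf>2^{l-\delta[j]}|R|$. By (a) applied to $R'$, we have $\int_Pf\le2^{l'+1-\delta[j^*]}|P|$. Hence their total measure is at most $2^{1-h-\delta\alpha}|P|$. Multiplying by $v'/v^*$ and summing over $R'$, we get
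\begin{equation}\label{est1}
\Sigma\le2^{1-h-\delta\alpha}\,W(j',l').
\end{equation}

\emph{Second estimate.} Let $\mathcal B$ be the set of those $R'\in\mathcal S(j',l')$ which occur in at least one pair, and let
$$
B=\frac{v'}{v^*}\sum_{R'\in\mathcal B}\chi_{P(R')} .
$$
By (\ref{join}) and (b),
\begin{equation}\label{cs}
\Sigma\le\sum_{R\in\mathcal S(j,l)}\int_RB\le W(j,l)^{1/2}\,\|B\|_{L^2}.
\end{equation}
If $R'\in\mathcal B$, then $P(R')$ lies above a principal rectangle of level $l$, so (a) gives $\int_{P(R')}f\le2^{l+1-\delta[j^*]}|P(R')|$. The rectangles $R''\in\mathcal B$ with $P(R'')\subset P(R')$ are disjoint subsets of $P(R')$, and $\int_{R''}f>2^{l'-\delta[j']}|R''|$. Therefore
$$
\sum_{R''\in\mathcal B:\ P(R'')\subset P(R')}|R''|\le2^{1+h-\delta\alpha'}|P(R')| .
$$
Any two of the sets $P(R')$ are nested or disjoint, because their $J$-parts have the same shape. Consequently,
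$$
\|B\|_{L^2}^2\le2\,\frac{v'}{v^*}\sum_{R'\in\mathcal B}\ \sum_{R''\in\mathcal B:\ P(R'')\subset P(R')}|R''|
\le2^{2+h-\delta\alpha'}\,W(j',l').
$$
Together with (\ref{cs}) this gives
\begin{equation}\label{est2}
\Sigma\le2\cdot2^{(h-\delta\alpha')/2}\,W(j,l)^{1/2}\,W(j',l')^{1/2}.
\end{equation}

By (\ref{est1}) and (\ref{est2}),
$$
\Sigma\le2\min\big\{2^{-h-\delta\alpha},\,2^{(h-\delta\alpha')/2}\big\}\,\big(W(j,l)+W(j',l')\big).
$$
The minimum depends only on $l-l'$ and $j-j'$. Its two terms coincide at the real number $h=\delta(\alpha'-2\alpha)/3$, where both are equal to $2^{-\delta(\alpha+\alpha')/3}$. Summing two geometric series, we obtain
$$
\sum_{h\in\Z}\min\big\{2^{-h-\delta\alpha},\,2^{(h-\delta\alpha')/2}\big\}\le6\cdot2^{-\delta|j-j'|_1/3}.
$$
The sum of the right-hand side over $j-j'\in\Z^{m-1}$ is at most $C_m\delta^{1-m}$, and (\ref{second}) follows.
\end{proof}

\begin{lemma}\label{L2}
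Suppose that
\begin{equation}\label{fin}
\{R'\ge R:\ b(R')>t\}\quad\text{is finite for every $R$ and every $t>0$.}
\end{equation}
Then for every labelled rectangle $R$ with label $j$ and $\av f_R>0$ there is a principal $S\ge R$, with label $j_S$, such that
\begin{equation}\label{absorb}
\av f_R\le2\cdot2^{\delta([j_S]-[j])}\av f_S .
\end{equation}
Condition {\rm(\ref{fin})} holds for the standard labelling whenever $f\in L^1$.
\end{lemma}

\begin{proof}
Let $2^l<b(R)\le2^{l+1}$, and let $S$ be a maximal element of $\{R'\ge R:b(R')>2^l\}$. Then $S$ is principal of level at least $l$, and $b(R)\le2b(S)$, which is (\ref{absorb}). For the standard labelling, $b(R')\le\|f\|_{L^1}|I'|^{-1}\prod_{i\ge2}\ell_i(R')^{\delta-n_i}$. This implies (\ref{fin}), since $\delta<1$.
\end{proof}

The next two lemmas are standard, and we include their proofs for completeness.

\begin{lemma}\label{L3}
Let $(s_R)$ be a Carleson sequence, let $0\le a_R<\infty$, and put $G=\sup_Ra_R\chi_R$. Then
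\begin{equation}\label{emb1}
\sum_Rs_Ra_R|R|\lesssim\int_{\R^n}G .
\end{equation}
Moreover, for $w\in\mathcal A_\infty$, $0<p<\infty$, and $0<\tau\le\infty$,
\begin{equation}\label{emb2}
\Big\|\sum_Rs_Ra_R\chi_R\Big\|_{L^{p,\tau}_w}\lesssim\|G\|_{L^{p,\tau}_w}.
\end{equation}
\end{lemma}

\begin{proof}
If $a_R>t$, then $R\subset\{G>t\}$. Applying (\ref{carl}) and integrating in $t$, we get (\ref{emb1}).

Let $F=\sum_Rs_Ra_R\chi_R$ and $\Omega_j=\{G>2^j\}$, and let $F_j$ be the sum of $s_R\chi_R$ over all $R$ with $2^j<a_R\le2^{j+1}$. Then $F_j$ vanishes outside $\Omega_j$. Choose $r>\max(p,1)$ with $w\in\mathcal A_r$, and put $\sigma=w^{1-r'}$. For $g\ge0$, (\ref{emb1}) gives
$$
\int F_jg\le\sum_{R\subset\Omega_j}s_R\av g_R|R|\lesssim\int_{\Omega_j}Mg
\le w(\Omega_j)^{1/r}\|Mg\|_{L^{r'}_\sigma}\lesssim w(\Omega_j)^{1/r}\|g\|_{L^{r'}_\sigma}.
$$
Thus $\|F_j\|_{L^r_w}\lesssim w(\Omega_j)^{1/r}$. Outside $\Omega_k$ we have $F\le\sum_{j<k}2^{j+1}F_j$, so Chebyshev's inequality yields
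$$
w(\{F>2^k\})^{1/r}\lesssim\sum_{j\le k}2^{j-k}w(\Omega_j)^{1/r}.
$$
For $u_k=2^kw(\{F>2^k\})^{1/p}$ and $v_j=2^jw(\Omega_j)^{1/p}$ this reads
$$
u_k^{p/r}\lesssim\sum_{j\le k}2^{(j-k)(1-p/r)}\,v_j^{p/r}.
$$
Convolution with a geometrically decaying sequence is bounded on $\ell^s$ for every $0<s\le\infty$. Taking $s=\tau r/p$, we get $\|u\|_{\ell^\tau}\lesssim\|v\|_{\ell^\tau}$, which is (\ref{emb2}).
\end{proof}

For a monotone kernel $K$ and $k\in\Z^m$ put
$$
c(k)=\int_{\{2^{k_i-5}<|x_i|\le2^{k_i-4},\ 1\le i\le m\}}K(x)\,dx .
$$
With the coordinatewise order on $\Z^m$, we have
\begin{equation}\label{partial}
\sum_{k'\le k}c(k')\le\Lambda(2^{k_1},\dots,2^{k_m}).
\end{equation}

\begin{lemma}\label{L4}
There are $3^n$ systems of dyadic rectangles, with averaging operators $E^t_k$, such that for every monotone kernel and every $f\ge0$,
$$
K*f\le C_n\sum_t\sum_{k\in\Z^m}c(k)\,E_k^tf .
$$
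\end{lemma}

\begin{proof}
If $2^{k_i-4}<|z_i|\le2^{k_i-3}$ for all $i$, monotonicity gives $K(z)\le C_nc(k)\prod_i2^{-n_ik_i}$. Hence
$$
(K*f)(x)\le C_n\sum_kc(k)\prod_i2^{-n_ik_i}\int_{\{|x_i-y_i|\le2^{k_i-3},\ 1\le i\le m\}}f(y)\,dy .
$$
In each of the $n$ coordinates, use the three dyadic grids $\{2^k([0,1)+a+(-1)^kt):k,a\in\Z\}$, where $t\in\{0,\frac13,\frac23\}$. Their endpoints at scale $2^k$ are distinct and $2^k/3$ apart. So every closed interval of length $2^{k-2}$ lies in an interval of length $2^k$ from one of them. Thus each domain of integration above lies in a dyadic rectangle of shape $k$ from one of the $3^n$ resulting systems, and this rectangle contains $x$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
A finite sum of Carleson sequences is a Carleson sequence. By Lemma \ref{L4}, it is therefore enough to prove (\ref{sparse}) for
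$$
Tf=\sum_{k\in\Z^m}c(k)E_kf
$$
in one fixed system of dyadic rectangles.

\emph{Case} (G). We use the standard labelling and $\delta=\frac12\min(\varepsilon,1)$. To each dyadic rectangle with positive average we assign a principal rectangle $S$ by Lemma \ref{L2}. A point lies in exactly one dyadic rectangle of each shape. Writing $k^S$ for the shape of $S$, we thus have
$$
Tf\le2\sum_{S\text{ principal}}\av f_S\,\chi_S\sum_{k\le k^S}c(k)\prod_{i\ge2}2^{\delta(k_i^S-k_i)} .
$$
By (\ref{partial}) and (G),
$$
\sum_{k_1\le k_1^S}c(k)\le\Lambda(2^{k_1^S},2^{k_2},\dots,2^{k_m})\le c_0^{-1}\Lambda(S)\prod_{i\ge2}2^{-\varepsilon(k_i^S-k_i)} .
$$
Since $\delta<\varepsilon$, the inner sum is $\lesssim\Lambda(S)$. By Lemma \ref{L1}, the indicator of the family of principal rectangles is a Carleson sequence.

\emph{Case} (P). We may assume that $K\ne0$. Here $c(k)=\prod_ic_i(k_i)$ and $\Lambda(r)=\prod_i\Lambda_i(r_i)$, where $c_i$ and $\Lambda_i$ are the corresponding quantities for $K_i$. We relabel the scales so that the masses become geometric. Put
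$$
\lambda_i(k)=\sum_{k'\le k}c_i(k')\le\Lambda_i(2^k),\qquad
\kappa_i(t)=\min\{k:\lambda_i(k)\ge t\},\quad0<t<\lambda_i(\infty).
$$
The function $\kappa_i$ is well defined, since $\lambda_i(k)\to0$ as $k\to-\infty$. It is nondecreasing and takes the value $k$ on a set of length $c_i(k)$. For $\theta=(\theta_2,\dots,\theta_m)\in[1,2)^{m-1}$, consider the labelling
$$
Z_i=\{j\in\Z:\ 2^j\theta_i<\lambda_i(\infty)\},\qquad k_i(j)=\kappa_i(2^j\theta_i),\qquad i=2,\dots,m .
$$
The substitutions $t=2^j\theta_i$ give
\begin{equation}\label{average}
Tf=\int_{[1,2)^{m-1}}T_\theta f\,d\theta,\qquad
T_\theta f=\sum_{k_1\in\Z}\sum_{j\in Z}c_1(k_1)\,2^{[j]}\,E_{(k_1,k_2(j_2),\dots,k_m(j_m))}f .
\end{equation}
Every labelled rectangle $R$ with label $j$ satisfies
\begin{equation}\label{label}
2^{j_i}\le\lambda_i(k_i(j_i))\le\Lambda_i(\ell_i(R)),\qquad i=2,\dots,m .
\end{equation}

Take $\delta=\frac12$, and let us check (\ref{fin}). The function $r^{-n_i}\Lambda_i(r)$ is nonincreasing. Hence, for $R'\ge R$, (\ref{label}) gives $2^{[j']}\le C|J'|$, where $C$ depends only on $R$ and $K$. So $b(R')\le C^{1/2}\|f\|_{L^1}|I'|^{-1}|J'|^{-1/2}$, and the inequality $b(R')>t$ is possible for only finitely many sets $I'\times J'$. By (\ref{label}), each of them carries finitely many labels $j'\ge j$.

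Lemma \ref{L2} and (\ref{label}) now give
$$
T_\theta f\le2\sum_{S\text{ principal}}\av f_S\,\chi_S\,\Lambda_1(\ell_1(S))\sum_{j\le j_S}2^{([j]+[j_S])/2}
\le C_m\sum_{S\text{ principal}}\Lambda(S)\av f_S\,\chi_S .
$$
For a dyadic rectangle $R$, let $s_R(\theta)$ be the number of labels with which $R$ is principal. This is a Borel function of $\theta$, since it is determined by countably many conditions on the numbers $2^j\theta_i$. By Lemma \ref{L1}, $(s_R(\theta))$ is a Carleson sequence whose constant depends only on $m$. The same is then true of $s_R=\int s_R(\theta)\,d\theta$, and (\ref{average}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
To prove (\ref{mw}), we may assume by monotone convergence that $f\in L^1$. It then follows from Theorem \ref{T1} and (\ref{emb2}) with $a_R=\Lambda(R)\av f_R$.

If $y\in R$, then $\int_{3R}K(x-y)\,dx\ge\Lambda(R)$. Hence $\Lambda(R)\av f_R\le3^n\av{K*f}_{3R}$, and so $M_Kf\le3^nM(K*f)$. This gives the reverse inequality for $w\in\mathcal A_p$. Finally, $K_\gamma(x-y)\gtrsim\ell(R)^\gamma/|R|$ for $x,y\in R$, so $M_\gamma f\lesssim I_\gamma f$ pointwise.
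\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
We may assume that $f\in L^1$. Put $a_R=\ell(R)^\gamma\av f_R$, and use the standard labelling with $\delta=\frac12\min(1,\gamma_1,\dots,\gamma_m)$. If $S$ is assigned to $R$ by Lemma \ref{L2}, then $a_R\le2a_S\prod_i(\ell_i(R)/\ell_i(S))^{\delta}$. Therefore
$$
\sum_Ra_R^s\chi_R\lesssim\sum_{S\text{ principal}}a_S^s\chi_S .
$$
By Lemma \ref{L1} and (\ref{emb2}) with exponent $p/s$, the right-hand side in the corollary is $\lesssim\|M_\gamma f\|_{L^p_w}\lesssim\|I_\gamma f\|_{L^p_w}$.

Conversely, it dominates $\|G\|_{L^p_w}$, where $G$ is the supremum of $a_R\chi_R$ over dyadic $R$. An arbitrary rectangle $R$ is covered by at most $2^n$ dyadic rectangles which meet it and have sides in $(\ell_i(R),2\ell_i(R)]$. One of them, $R'$, satisfies $a_{R'}\ge c\,a_R$ and $R\subset3R'$, where $c=c(n)>0$. Thus $\{M_\gamma f>t/c\}\subset\{M\chi_{\{G>t\}}\ge3^{-n}\}$. Since $M$ is bounded on some $L^r_w$, we get $\|M_\gamma f\|_{L^p_w}\lesssim\|G\|_{L^p_w}$. It remains to apply Theorem \ref{T2}.
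\end{proof}

\section{Weighted convolution operators in Lorentz spaces}

\begin{proof}[Proof of Theorem \ref{T3}]
By (\ref{RH}) for $\mu^{p'}$ and $\nu^q$ and by Jensen's inequality, there are $1<a<p$ and $1<b<q'$ such that
\begin{equation}\label{means}
\begin{split}
\av{\mu^{a'}}_R^{1/a'}&\asymp\av\mu_R\asymp\exp\av{\log\mu}_R,\\
\av{\nu^{b'}}_R^{1/b'}&\asymp\av{\nu^q}_R^{1/q}\asymp\av\nu_R\asymp\exp\av{\log\nu}_R .
\end{split}
\end{equation}

\emph{Upper bounds.} Let $f,g\ge0$ be bounded and compactly supported. Applying Theorem \ref{T1} to $\mu f$, and then H\"older's inequality and (\ref{means}), we obtain
\begin{equation}\label{form}
\int g\,A_Kf\lesssim\sum_Rs_R\Lambda(R)\av{\mu f}_R\av{\nu g}_R|R|
\lesssim\sum_Rs_R\,\Phi_R\,\av{f^a}_R^{1/a}\av{g^b}_R^{1/b}|R| .
\end{equation}
Let $1<p_0,q_0<\infty$ satisfy
\begin{equation}\label{near}
\frac1{p_0}-\frac1{q_0}=\frac1p-\frac1q,\qquad p_0>a,\qquad q_0'>b .
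\end{equation}

Suppose that $p\le q$ and $\|f\|_{L^{p_0}}=\|g\|_{L^{q_0'}}=1$. Put
$$
x_R=|R|^{1/p_0}\av{f^a}_R^{1/a},\qquad y_R=|R|^{1/q_0'}\av{g^b}_R^{1/b} .
$$
The last sum in (\ref{form}) is at most $\mathcal F\sum_Rs_Rx_Ry_R$. By (\ref{emb1}) and the strong maximal theorem,
$$
\sum_Rs_Rx_R^{p_0}\lesssim\int\big(M(f^a)\big)^{p_0/a}\lesssim1,\qquad\text{and similarly}\qquad\sum_Rs_Ry_R^{q_0'}\lesssim1 .
$$
Since $y_R\le1$ and $p_0'\ge q_0'$, we also have $\sum_Rs_Ry_R^{p_0'}\lesssim1$. H\"older's inequality gives $\|A_K\|_{L^{p_0}\to L^{q_0}}\lesssim\mathcal F$.

If $q<p$, then (\ref{form}) and (\ref{emb1}) give
$$
\int g\,A_Kf\lesssim\int\Phi\,\big(M(f^a)\big)^{1/a}\big(M(g^b)\big)^{1/b} .
$$
By H\"older's inequality in Lebesgue and Lorentz spaces, this implies
$$
\|A_K\|_{L^p\to L^q}\lesssim\|\Phi\|_{L^r},\qquad
\|A_K\|_{L^{p_0,2}\to L^{q_0,2}}\lesssim\|\Phi\|_{L^{r,\infty}} .
$$

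In both cases, (\ref{near}) allows pairs $(p_0,q_0)$ on either side of $(p,q)$. Real interpolation \cite[\S5.3]{BL} yields the required bound from $L^{p,\tau_1}$ to $L^{q,\tau_1}\subset L^{q,\tau_2}$.

\emph{Lower bounds.} Let $|z_i|\le\ell_i(R)$ for all $i$. Up to null sets, $R+z\subset3R$ and $R\subset3(R+z)$. Jensen's inequality, (\ref{means}), and the doubling property of $\nu^q$ give
$$
\av{\mu\,\nu(\cdot+z)}_R\ge\exp\av{\log\mu}_R\,\exp\av{\log\nu}_{R+z}\gtrsim\av\mu_R\av\nu_R .
$$
Multiplying by $K(z)$ and integrating over these $z$, we obtain $\av{A_K\chi_R}_{3R}\gtrsim\Phi_R$. Hence, for every $f\ge0$,
\begin{equation}\label{lower}
\Phi_R\,\inf_Rf\lesssim M(A_Kf)(x),\qquad x\in R .
\end{equation}
Let $\Omega$ be a finite union of rectangles with $\Phi_R>t$, and take $f=\chi_\Omega$. Since $M$ is bounded on $L^{q,\tau_2}$,
$$
t\,|\Omega|^{\frac1q-\frac1p}\lesssim\|A_K\|_{L^{p,\tau_1}\to L^{q,\tau_2}} .
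$$
For a single rectangle this is the lower bound in (A). The number $\Phi_R$ depends continuously on $R$, so the supremum defining $\Phi$ may be restricted to a countable family. Letting $\Omega$ increase to $\{\Phi>t\}$, we get the first lower bound in (B).

Finally, let $q<p$, let $\Psi$ be the maximum of $\Phi_R\chi_R$ over a finite family, and take $f=\Psi^{r/p}$. As $1+r/p=r/q$, (\ref{lower}) gives $\Psi^{r/q}\lesssim M(A_Kf)$. Thus
$$
\|\Psi\|_{L^r}^{r/q}\lesssim\|A_K\|_{L^p\to L^q}\|\Psi\|_{L^r}^{r/p},
$$
that is, $\|\Psi\|_{L^r}\lesssim\|A_K\|_{L^p\to L^q}$. It remains to let $\Psi$ increase to $\Phi$.
\end{proof}

\section{Proof of Theorem \ref{T4}}

The test functions are Riesz products, of the kind used in discrepancy theory by Hal\'asz \cite{Hal}.

\begin{proof}
\emph{Step 1: construction.} Consider the complete binary tree with $2^d$ leaves. Each vertex counts as its own ancestor. Enumerate the vertices depth-first, parents before children, in two ways: always visiting the left child first, and always visiting the right child first. Let $i_v$ and $j_v$ be twice the positions of the vertex $v$ in these two lists. The $i_v$ are distinct positive even integers, so are the $j_v$, and
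\begin{equation}\label{tree}
i_u\le i_v\ \text{ and }\ j_u\le j_v\quad\Longleftrightarrow\quad u\text{ is an ancestor of }v .
\end{equation}
Let $r_1,r_2,\dots$ be the Rademacher functions, so that $r_i$ is constant on dyadic intervals of length $2^{-i}$. Put $\xi_v(x,y)=r_{i_v}(x)r_{j_v}(y)$ and
$$
f_d=\chi_{[0,1)^2}\prod_v(1+\xi_v),\qquad
K_d=\sum_{e\text{ leaf}}2^{i_e+j_e-2}\,\chi_{\{|x|\le2^{-i_e},\ |y|\le2^{-j_e}\}} .
$$
The kernel $K_d$ is monotone and supported in $[-1,1]^2$. Moreover, $\|K_d\|_{L^1}=2^d$, $f_d\ge0$, and $\|f_d\|_{L^1}=1$. Expanding the product, we see that on a standard dyadic rectangle $R\subset[0,1)^2$ with sides $2^{-i},2^{-j}$,
\begin{equation}\label{visible}
\av{f_d}_R=\prod_{v\in V}(1+\xi_v),\qquad V=\{v:\ i_v\le i,\ j_v\le j\}.
\end{equation}

\emph{Step 2: the convolution.} Let $F_e$ be the product of $1+\xi_v$ over the ancestors of a leaf $e$. By (\ref{tree}) and (\ref{visible}), $K_d*f_d\ge\frac14\sum_eF_e$ on $[0,1)^2$. The $\xi_v$ are independent signs, so $\int_{[0,1)^2}F_eF_{e'}=2^t$, where $t$ is the number of common ancestors of $e$ and $e'$. For each $e$ and each $t=1,\dots,d$ there are $2^{d-t}$ such leaves $e'$. Therefore
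\begin{equation}\label{big}
\|K_d*f_d\|_{L^2}\ge\tfrac14\sqrt d\;2^d .
\end{equation}

\emph{Step 3: the maximal function.} Let $R$ and $V$ be as in (\ref{visible}), and let $N$ be the number of elements of $V$. We claim that, for the kernel $K_d$,
\begin{equation}\label{claim}
\Lambda(R)\av{f_d}_R\le2^N\sum_{e}2^{-(i-i_e)_+-(j-j_e)_+}\le2^{d+2}.
\end{equation}
The first inequality is immediate, and the second is clear if $V$ is empty. Otherwise, let $t_e$ be the number of ancestors of $e$ in $V$. By (\ref{tree}), each of the other $N-t_e$ vertices of $V$ satisfies $i_e<i_v\le i$ or $j_e<j_v\le j$. Since the indices are distinct and even,
$$
(i-i_e)_++(j-j_e)_+\ge2(N-t_e).
$$
So the middle expression in (\ref{claim}) is at most $\sum_e2^{2t_e-N}$. The set $V$ contains all ancestors of its elements. Group the leaves according to their deepest ancestor $v\in V$. If $v$ has $t(v)$ ancestors, then there are $2^{d+1-t(v)}$ leaves below it. Hence
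$$
\sum_e2^{2t_e-N}\le2^{d+1}\sum_{v\in V}2^{t(v)-N}.
$$
If $V$ is listed in order of increasing depth, its $s$-th element has $t(v)\le s$. The last sum is therefore at most $2$, which proves (\ref{claim}).

Now let $R$ be any rectangle, with sides $\ell_1,\ell_2$. Let $2^{-i}$ and $2^{-j}$ be the smallest powers of $2$ not less than $\min(\ell_1,1)$ and $\min(\ell_2,1)$. Then $\Lambda(R)\le\Lambda(2^{-i},2^{-j})$, and $R\cap[0,1)^2$ is covered by at most four dyadic rectangles with these sides. By (\ref{claim}),
$$
\Lambda(R)\av{f_d}_R\lesssim2^d\min(1,\ell_1^{-1})\min(1,\ell_2^{-1}).
$$
Only rectangles which meet $[0,1)^2$ contribute to the maximal function. Thus
\begin{equation}\label{small}
M_{K_d}f_d(x,y)\lesssim\frac{2^d}{(1+|x|)(1+|y|)},\qquad\|M_{K_d}f_d\|_{L^2}\lesssim2^d,
\end{equation}
with absolute constants.

\emph{Step 4: a single kernel.} Choose $\varepsilon_d>0$ decreasing so fast that
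$$
\|f_d\|_{L^2}\sum_{d'>d}2^{d'}\varepsilon_{d'}\le\varepsilon_d\qquad\text{for all }d\ge1 .
$$
For $0<\rho_d\le2^{-d}$ put
$$
H_d=\rho_d^{-2}K_d(\cdot/\rho_d),\qquad g_d=\rho_d^{-1}f_d(\cdot/\rho_d),\qquad K=\sum_{d\ge1}\varepsilon_dH_d .
$$
Then $K$ is monotone and integrable. The norm estimates in (\ref{big}) and (\ref{small}) remain valid for $H_d$ and $g_d$.

Write $K=H'+\varepsilon_dH_d+H''$, where $H'$ and $H''$ collect the terms with indices less than $d$ and greater than $d$. Since $M_{H''}g_d\le\|H''\|_{L^1}Mg_d$, we have $\|M_{H''}g_d\|_{L^2}\lesssim\varepsilon_d$. The kernel $H'$ is bounded and supported in $[-1,1]^2$, and $g_d$ is supported in $[0,1]^2$. As in Step 3, this gives
$$
\|M_{H'}g_d\|_{L^2}\lesssim\|H'\|_{L^\infty}\|g_d\|_{L^1}=\|H'\|_{L^\infty}\,\rho_d .
$$
We choose the $\rho_d$ successively so that the last quantity is at most $\varepsilon_d$. Then $\|M_Kg_d\|_{L^2}\lesssim\varepsilon_d2^d$, while $\|K*g_d\|_{L^2}\ge\frac14\sqrt d\,\varepsilon_d2^d$.
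\end{proof}

\section{Final remarks}

{\bf 1.} The method also applies to maximal operators for which one of the orders is zero. Let $\gamma_1\ge0$ and $\gamma_2,\dots,\gamma_m>0$. Every rectangle lies in a rectangle with comparable sides from one of the systems of Lemma \ref{L4}. For the standard labelling and $\delta<\min(1,\gamma_2,\dots,\gamma_m)$, (\ref{absorb}) gives $\ell(R)^\gamma\av f_R\le2\,\ell(S)^\gamma\av f_S$. By Lemma \ref{L1}, for $0\le f\in L^1$ there is therefore a sparse family $\mathcal S$ such that
$$
M_\gamma f\lesssim\sup_{S\in\mathcal S}\ell(S)^\gamma\av f_S\,\chi_S .
$$
For $m=n=2$, the result of \cite{BCOR} excludes such a bound when $\gamma_1=\gamma_2=0$. Hence, in the plane and for $\gamma_1,\gamma_2\ge0$, the bound holds if and only if $\gamma\ne(0,0)$.

\medskip
{\bf 2.} In one parameter, Adams \cite{Ad} showed that boundedness of $M_\gamma f$ leads to a $BMO$ estimate for $I_\gamma f$. In several parameters, a Carleson condition on rectangles does not in general imply (\ref{carl}), by Carleson's example \cite{Ca}. For the terms of a potential it does.

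\begin{proposition}
Let $f\ge0$ and $\gamma_1,\dots,\gamma_m>0$. If $a_R=\ell(R)^\gamma\av f_R\le1$ for all dyadic rectangles $R$, then $(a_R)$ is a Carleson sequence whose constant depends only on $\gamma$.
\end{proposition}

\begin{proof}
Let $R$ have shape $k$, and let $k'$ satisfy $\gamma\cdot k'\le\gamma\cdot k$. Let $k^*$ be the coordinatewise maximum of $k$ and $k'$, and let $P\supset R$ have shape $k^*$. Summing over all $R'$ of shape $k'$, we get
$$
\sum_{R'}a_{R'}|R\cap R'|=2^{\gamma\cdot k'}\av f_P|R|\le2^{\gamma\cdot(k'-k^*)}|R|\le2^{-\frac12\sum_i\gamma_i|k_i-k_i'|}\,|R| .
$$
This is summable in $k'$. So $\|\sum a_R\chi_R\|_{L^2}^2\lesssim\sum a_R|R|$ for the sums over any finite family, and the Cauchy--Schwarz inequality gives (\ref{carl}).
\end{proof}

\medskip
{\bf 3.} Let $\gamma=\theta\beta$, where $0<\theta<1$ and $0<\beta_i\le n_i$. Clearly $M_\gamma f\le(M_\beta f)^\theta(Mf)^{1-\theta}$. Theorem \ref{T2} therefore gives a multiparameter form of the refined Sobolev inequality of \cite{Ad}:
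$$
\|I_\gamma f\|_{L^q_w}\lesssim\|M_\beta f\|_{L^\infty}^{\theta}\,\|f\|_{L^p_w}^{1-\theta},\qquad 1<p=(1-\theta)q<\infty,\quad w\in\mathcal A_p .
$$

\medskip
{\bf 4.} Theorems \ref{T2} and \ref{T4} show that for $m=n=2$ inequality (\ref{mw}) holds for a proper subclass of the monotone kernels. We do not know an exact description of this subclass.

\begin{thebibliography}{99}

\bibitem{Ad} D. R. Adams, \emph{A note on Riesz potentials}, Duke Math. J. \textbf{42} (1975), 765--778.

\bibitem{AMPVZ} N. Arcozzi, P. Mozolyako, G. Psaromiligkas, A. Volberg, P. Zorin-Kranich, \emph{Bi-parameter Carleson embeddings with product weights}, arXiv:1906.11150.

\bibitem{BCOR} A. Barron, J. M. Conde-Alonso, Y. Ou, G. Rey, \emph{Sparse domination and the strong maximal function}, Adv. Math. \textbf{345} (2019), 1--26.

\bibitem{BP} A. Barron, J. Pipher, \emph{Sparse domination for bi-parameter operators using square functions}, arXiv:1709.05009.

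\bibitem{BL} J. Bergh, J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{Ca} L. Carleson, \emph{A counterexample for measures bounded on $H^p$ for the bi-disc}, Mittag-Leffler Report No.~7, 1974.

\bibitem{CF} A. C\'ordoba, R. Fefferman, \emph{A geometric proof of the strong maximal theorem}, Ann. of Math. \textbf{102} (1975), 95--100.

\bibitem{CM} D. Cruz-Uribe, K. Moen, \emph{One and two weight norm inequalities for Riesz potentials}, Illinois J. Math. \textbf{57} (2013), 295--323.

\bibitem{FS} R. Fefferman, E. M. Stein, \emph{Singular integrals on product spaces}, Adv. Math. \textbf{45} (1982), 117--143.

\bibitem{GR} J. Garc\'ia-Cuerva, J. L. Rubio de Francia, \emph{Weighted Norm Inequalities and Related Topics}, North-Holland, 1985.

\bibitem{Hal} G. Hal\'asz, \emph{On Roth's method in the theory of irregularities of point distributions}, in: Recent Progress in Analytic Number Theory, Vol.~2, Academic Press, 1981, 79--94.

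\bibitem{Ha} T. S. H\"anninen, \emph{Equivalence of sparse and Carleson coefficients for general sets}, Ark. Mat. \textbf{56} (2018), 333--339.

\bibitem{HKST} N. Hatano, R. Kawasumi, H. Saito, H. Tanaka, \emph{Multilinear embedding theorem for fractional sparse operators}, arXiv:2604.17783.

\bibitem{HW} L. I. Hedberg, T. H. Wolff, \emph{Thin sets in nonlinear potential theory}, Ann. Inst. Fourier \textbf{33} (1983), no.~4, 161--187.

\bibitem{JPW} B. Jawerth, C. P\'erez, G. Welland, \emph{The positive cone in Triebel--Lizorkin spaces and the relation among potential and maximal operators}, Contemp. Math. \textbf{107} (1990), 71--91.

\bibitem{Jo} J.-L. Journ\'e, \emph{A covering lemma for product spaces}, Proc. Amer. Math. Soc. \textbf{96} (1986), 593--598.

\bibitem{KS} R. Kerman, E. Sawyer, \emph{The trace inequality and eigenvalue estimates for Schr\"odinger operators}, Ann. Inst. Fourier \textbf{36} (1986), no.~4, 207--228.

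\bibitem{MW} B. Muckenhoupt, R. L. Wheeden, \emph{Weighted norm inequalities for fractional integrals}, Trans. Amer. Math. Soc. \textbf{192} (1974), 261--274.

\bibitem{NT} E. Nursultanov, S. Tikhonov, \emph{Weighted norm inequalities for convolution and Riesz potential}, Potential Anal. \textbf{42} (2015), 435--456.

\bibitem{ON} R. O'Neil, \emph{Convolution operators and $L(p,q)$ spaces}, Duke Math. J. \textbf{30} (1963), 129--142.

\bibitem{Pe} C. P\'erez, \emph{Two weighted inequalities for potential and fractional type maximal operators}, Indiana Univ. Math. J. \textbf{43} (1994), 663--683.

\bibitem{SWa} E. Sawyer, Z. Wang, \emph{The $\theta$-bump theorem for product fractional integrals}, Studia Math. \textbf{253} (2020), 109--127.

\bibitem{SW} E. Sawyer, R. L. Wheeden, \emph{Weighted inequalities for fractional integrals on Euclidean and homogeneous spaces}, Amer. J. Math. \textbf{114} (1992), 813--874.

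\bibitem{TY} H. Tanaka, K. Yabuta, \emph{The $n$ linear embedding theorem for dyadic rectangles}, Ann. Acad. Sci. Fenn. Math. \textbf{44} (2019), 29--39.

\end{thebibliography}

\end{document}
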